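\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\iu}{{i\mkern1mu}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Complete fourth-order momentum tail and trap-induced logarithm\\ of identical one-dimensional anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momentum tail of $N$ identical 1D anyons with zero-range interactions is known through order $k^{-3}$. We determine the complete $k^{-4}$ term for bosonic and fermionic anyons in a smooth trap, together with a pair-current term that enters at order $k^{-3}$ in current-carrying states. We then prove that the tail is a power series through order $k^{-8}$ and that, in general, it ceases to be one at the next order. The trap forces a logarithm into the wave function where three particles meet, which produces the terms $k^{-9}\ln|k|$ and $|k|^{-9}$. Their coefficients are obtained in closed form and are proportional to the three-body contact density weighted by the trap curvature. At finite scattering length, at least one of these terms is present in the harmonically trapped ground state for every $N\ge3$ and every non-bosonic statistics.
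\end{abstract}

\maketitle

{\em Introduction:---}
Zero-range interactions give the momentum distribution $n(k)$ an algebraic tail whose coefficients are local quantities, the Tan contacts~\cite{tan,werner}. In 1D the tail also reveals the exchange statistics. It starts at order $k^{-4}$ for bosons~\cite{olshanii} and at order $k^{-2}$ for spinless fermions~\cite{cui,sekino}, even when the two systems are related by the Bose-Fermi mapping~\cite{cheon}. Anyons interpolate between these cases~\cite{kundu,girardeau,wang}, and 1D anyonic correlations have been observed with cold atoms~\cite{kwan,dhar}.

Hidalgo-Sacoto, Busch, and Blume~\cite{hbb} obtained the tail of $N$ bosonic or fermionic anyons through order $k^{-3}$ in terms of the two- and three-body contacts. They identified the ingredients of the $k^{-4}$ term but did not compute it. Their subsequent study of two particles~\cite{hbb2} found a state-dependent contribution at that order. For fermions, Cui and Dong~\cite{cuidong} derived the two-body contributions through order $k^{-4}$ and anticipated a continuation in integer powers of $1/k$. For anyons at infinite scattering length, P\^a\c{t}u~\cite{patu} obtained the ground-state density matrix exactly. These results leave open the $N$-anyon $k^{-4}$ coefficient at finite scattering length, as well as the question of whether the tail is a power series at all.

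This Letter answers both questions in four steps. (A) We organize the anyonic density matrix by the number of particles between its two arguments. (B) We show that the trapped wave function has five continuous derivatives for each ordering of the particles, and we find the logarithm that obstructs the sixth. (C) We give the complete tail through order $k^{-4}$. (D) We prove an expansion through order $k^{-9}$ with a bounded remainder, and we evaluate its non-power-series terms. The proofs are in the Supplemental Materials.

{(A)\em\ Anyonic states and their density matrix ---}
We set $\hbar=2m=1$ and start from the bosonic Hamiltonian
\begin{equation}
\hat H=\sum_{j=1}^N\left[-\partial_j^2+V(z_j)\right]+2c\sum_{j<l}\delta(z_j-z_l),
\end{equation}
where $c=-2/a$ and $a\neq0$ is the scattering length. The trap $V$ is smooth and tends to $+\infty$ as $|z|\to\infty$. It and each of its derivatives grow at most polynomially. Throughout, $\psi$ is a normalized bosonic eigenfunction or a finite superposition of such eigenfunctions. Finite mixtures follow by linearity.

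In the sector $\Omega=\{z_1<\dots<z_N\}$, the interaction is equivalent to the contact conditions
\begin{equation}\label{bc}
(\nu_j-c)\psi=0\ \text{ at }z_j=z_{j+1},\qquad \nu_j=\partial_{j+1}-\partial_j .
\end{equation}
Up to a constant phase, the bosonic anyon state of Ref.~\cite{hbb} is $\Psi_{\alpha,+}=\psi\prod_{j<l}e^{\iu\pi\alpha\sign(z_j-z_l)/2}$. The fermionic anyon state $\Psi_{\alpha,-}$ has the additional factor $\prod_{j<l}\sign(z_j-z_l)$. We treat both at once by writing
\begin{equation}
\theta=\begin{cases}\pi\alpha&\text{for }\Psi_{\alpha,+},\\ \pi(1+\alpha)&\text{for }\Psi_{\alpha,-},\end{cases}
\end{equation}
and $q=e^{\iu\theta}$, $s=\sin(\theta/2)$.

Moving one particle to the right past another multiplies the statistical factor by $q$. The distribution $n(k)=N\int dz_2\cdots dz_N|\int dz_1e^{-\iu kz_1}\Psi_{\alpha,\pm}|^2$ is therefore
\begin{equation}\label{nk}
n(k)=2\re\int_0^\infty dr\,e^{-\iu kr}G(r),\qquad G=\sum_{m\ge0}q^mG^{[m]} .
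\end{equation}
Here $G^{[m]}(r)$ is the part of $N\int dR\,d\mathbf y\,\psi^*(R,\mathbf y)\psi(R+r,\mathbf y)$ in which exactly $m$ of the spectators $\mathbf y$ lie between $R$ and $R+r$.

We also use the translation-integrated density matrices
\begin{align}
f_M(\mathbf x';\mathbf x)=\frac{N!}{(N-M)!}\int& dR\,d\mathbf y\,\psi^*(\mathbf x'+R,\mathbf y)\nonumber\\
&\times\psi(\mathbf x+R,\mathbf y),
\end{align}
where $\mathbf x'$ and $\mathbf x$ each have $M$ components. Expanding $q^m$ binomially gives a series of Lenard type~\cite{lenard,pka},
\begin{align}\label{lenard}
G&=\sum_{m\ge0}(q-1)^mG_m,\nonumber\\
G_m(r)&=\int_{0<x_1<\dots<x_m<r}d\mathbf x\,f_{m+1}(0,\mathbf x;\mathbf x,r).
\end{align}

{(B)\em\ Wave function near two- and three-body coincidences ---}
Combining Eq.~(\ref{bc}) with the Schr\"odinger equation gives two further relations at $z_j=z_{j+1}$:
\begin{equation}\label{wall}
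(\nu_j-c)\nu_j^2\psi=0,\qquad(\nu_j-c)\nu_j^4\psi=8c\,V''(z_j)\,\psi .
\end{equation}
Without a trap, the right-hand sides of all such relations vanish, and the Yang-Baxter equation makes the relations of different pairs compatible. With a trap, this compatibility survives for five derivatives. We prove that $\psi$ and its derivatives through fifth order extend to the closed sector $\overline\Omega$ as H\"older continuous functions, with any exponent below one.

Compatibility fails at sixth order. Suppose that three neighboring particles, labeled $1,2,3$, approach a point $Z$ while all other distances stay positive. Their relative coordinates combine into
\begin{equation}\label{zeta}
\zeta=\frac{z_3-z_1}{\sqrt2}+\iu\,\frac{2z_2-z_1-z_3}{\sqrt6},\qquad|\arg\zeta|\le\frac\pi6 .
\end{equation}
At fixed $Z$ and fixed spectator positions,
\begin{align}\label{fock}
\psi&=\Pi_6+\lambda V''(Z)\,\psi|_{\zeta=0}\re(\zeta^6\ln\zeta)+\mathcal O(|\zeta|^{13/2}),\nonumber\\
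\lambda&=-\frac{\sqrt3\,c^2}{640\pi},
\end{align}
where $\Pi_6$ is a polynomial of degree at most six in $\re\zeta$ and $\im\zeta$. The logarithm resembles those at three-particle coalescences of Coulomb systems~\cite{fock,fhos2,loos}. Here it requires both the interaction and the curvature of the trap.

{(C)\em\ Momentum tail through order $k^{-4}$ ---}
Let $\phi_M(Z,\mathbf y)=[N!/(N-M)!]^{1/2}\psi(Z,\dots,Z,\mathbf y)$ be the amplitude for $M$ particles to coincide at $Z$. With norms and scalar products taken in $L^2(dZ\,d\mathbf y)$, we define
\begin{align}
\C_M&=\|\phi_M\|^2,&\J_M&=\im\langle\phi_M,\partial_Z\phi_M\rangle,\nonumber\\
\T_2&=\|\partial_Z\phi_2\|^2,&\D_2&=g''(0^+),
\end{align}
where $g(t)=f_2(0,t;0,t)$ is the integrated pair correlation function. The $\C_M$ are the contacts of Ref.~\cite{hbb}, and the $\J_M$ are contact currents. The quantity $\T_2$ measures the squared center-of-mass momentum of a pair in contact. All of them are independent of $\theta$, and those with $M>N$ are zero.

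The tail is $n(k)=A_2k^{-2}+A_3k^{-3}+A_4k^{-4}+\mathcal O(|k|^{-5})$, with
\begin{align}
A_2={}&4s^2\C_2,\label{A2}\\
A_3={}&\sin\theta\left(\frac{4\C_2}{a}+8s^2\C_3\right)+4s^2\J_2,\label{A3}\\
A_4={}&\frac{4(1+s^2)}{a^2}\C_2+s^2(3\T_2-4\D_2)\nonumber\\
&+\frac{64s^2\cos\theta}{a}\C_3+16s^3\sin\frac{3\theta}{2}\,\C_4\nonumber\\
&+\sin\theta\left(\frac{6\J_2}{a}+8s^2\J_3\right).\label{A4}
\end{align}

For real $\psi$ the currents vanish, and Eqs.~(\ref{A2}) and (\ref{A3}) are the results of Ref.~\cite{hbb}. For other states the term $4s^2\J_2$ must be added; it is the anyonic version of the contact-current term of Ref.~\cite{cuidong}.

Equation~(\ref{A4}) reduces to the bosonic value $4\C_2/a^2$~\cite{olshanii} at $\theta=0$. For $N=2$ and $\theta=\pi$ it has the form found in Ref.~\cite{cuidong}. It also shows that the state dependence noted in Ref.~\cite{hbb2} is carried by local quantities. The trap enters only through their values.

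{(D)\em\ Momentum tail through order $k^{-9}$ ---}
We define the curvature-weighted three-body contact
\begin{equation}
\C_3^V=\int dZ\,d\mathbf y\,V''(Z)\,|\phi_3(Z,\mathbf y)|^2 .
\end{equation}
Our main result is the following. For every state specified in (A), there are real constants $A_2,\dots,A_9$ and an $\eta>0$ such that, as $k\to\pm\infty$,
\begin{align}\label{main}
n(k)={}&\sum_{p=2}^{9}\frac{A_p}{k^p}+\frac{64\,s^2\,\C_3^V}{\sqrt3\,\pi a^2}\left[\sin\theta\,\frac{\ln|k|}{k^9}+\frac{\pi\cos\theta}{2|k|^9}\right]\nonumber\\
&+\mathcal O(|k|^{-9-\eta}).
\end{align}
For $p\le8$, the coefficients are $A_p=2\re[(-\iu)^pG^{(p-1)}(0^+)]$. A change in the unit of $k$ inside the logarithm only shifts $A_9$.

The orders in Eq.~(\ref{main}) can be understood from Eq.~(\ref{lenard}). The term $G_2$ integrates over two positions in an interval of length $r$. It turns the sixth-order logarithm of Eq.~(\ref{fock}) into $r^8\ln r$, whose Fourier transform is of order $k^{-9}$. The terms with more particles in the interval are too small to compete. The terms $G_0$ and $G_1$ could compete, but we show that they contain no logarithm at this order.

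The ground state is strictly positive, so $\C_3^V>0$ for any convex trap and $N\ge3$. The two terms in the square bracket cannot both vanish. Hence, for $0<|a|<\infty$ and $q\neq1$, the ground-state tail in a convex trap has no asymptotic power series, and order nine is exactly where the series fails.

For a harmonic trap with oscillator length $\ell=\sqrt{\hbar/(m\omega)}$, one has $\C_3^V=2\C_3/\ell^4$. For ordinary fermions the logarithm drops out, and the remaining term is $-64\,\C_3/(\sqrt3\,a^2\ell^4|k|^9)$.

{\em Conclusion ---}
We have completed the $N$-anyon momentum tail through order $k^{-4}$ and determined how far its expansion in powers of $1/k$ extends. The first departure from a power series is itself universal: it depends on the state and the trap only through $\C_3^V$. It is too small to be a practical signal, but it is an exact trace of the loss of integrability caused by the trap.

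Our remainder bounds hold for fixed $N$ and a fixed state; we do not claim uniformity in the thermodynamic limit or as $a\to0$. For bosons the bracket in Eq.~(\ref{main}) has a vanishing prefactor although Eq.~(\ref{fock}) still holds. We have not determined whether the bosonic power series fails at a higher order.

\onecolumngrid
\clearpage
\appendix
\begin{center}
\textbf{\large Supplemental Materials}
\end{center}

\section{Regularity of the wave function}\label{sA}

We write $C^{n,\gamma}$ for functions whose derivatives through order $n$ are H\"older continuous with exponent $\gamma$, where $0<\gamma<1$ is arbitrary unless specified. We use the following standard facts~\cite{gt}:
\begin{enumerate}
\item[(i)] A solution of $\Delta v+\mathbf b\cdot\nabla v+b_0v=f$ with bounded $\mathbf b$, $b_0$, and $f$ is locally $C^{1,\gamma}$, with the usual interior estimate.
\item[(ii)] Schauder estimates hold for Neumann and Robin problems at a flat boundary. In particular, the Newton potential of a $C^{0,\gamma}$ density on a hyperplane is $C^{1,\gamma}$ on each closed side.
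\end{enumerate}

Because $V\to\infty$, the weighted energy estimate of Agmon~\cite{agmon} gives $e^{|\mathbf z|}\psi\in L^2$. The $\delta$ interactions do not affect this estimate, since they are form-bounded by the kinetic energy with arbitrarily small constant. The constants in our local estimates grow at most polynomially in $|\mathbf z|$. Every bound below therefore carries a factor that decays faster than any power of $|\mathbf z|$. We suppress this factor, which makes all integrals converge at infinity.

Appendixes~\ref{sA} and \ref{sB} are linear in $\psi$. We may thus take an eigenfunction, for which $\Delta\psi=W\psi$ in $\Omega$ with $W=\sum_jV(z_j)-E$. A \emph{wall} is a face $z_j=z_{j+1}$ of $\Omega$, and a \emph{gap} is a distance $z_{j+1}-z_j$.

\subsection{Cluster derivatives}

Set $F=(c/2)\sum_{j<l}|z_j-z_l|$ and $v=e^{-F}\psi$. On $\mathbb R^N$,
\begin{equation}
\Delta v+2\nabla F\cdot\nabla v=(W-|\nabla F|^2)v ,
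\end{equation}
so fact (i) gives $\psi\in C^{1,\gamma}(\overline\Omega)$.

The operator $X_j=\sum_{l>j}\partial_l$ translates all particles to the right of the $j$th gap, and $X_0$ translates all particles. If the $j$th gap is at least $\delta\le1$, then $\nabla F$ is invariant under $X_j$ in a ball of radius $\delta/4$. We can therefore differentiate the equation repeatedly, using difference quotients, and apply (i) on that scale. For any product $X^\beta$ of such operators whose gaps are all at least $\delta$, this gives
\begin{equation}\label{cluster}
|X^\beta\psi|\lesssim\delta^{-|\beta|},\qquad\|X^\beta\psi\|_{C^{1,\gamma}}\lesssim\delta^{-|\beta|-2}.
\end{equation}
The second norm is local in $\overline\Omega$. This use of cluster translations follows the treatment of atoms in Ref.~\cite{fhos1}.

\subsection{Identities on a wall}

At a point that lies on only one wall, $\psi$ is smooth up to the wall by (ii). Write $\nu=\nu_j$ and $\Delta=\nu^2/2+\Delta_\parallel$, where $\Delta_\parallel$ contains only tangential derivatives. Then $\nu^2\psi=2(W-\Delta_\parallel)\psi$. On the wall, the odd $\nu$-derivatives of $W$ vanish and $\nu^2W=2V''(z_j)$.

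Let $N_l$ denote $(\nu-c)\nu^{2l}\psi$ on the wall, so that $N_0=0$. Then
\begin{align}
N_1&=2(W-\Delta_\parallel)N_0=0,\\
N_2&=2(W-\Delta_\parallel)N_1+2(\nu^2W)(3\nu-c)\psi=8cV''\psi .
\end{align}
This proves Eq.~(\ref{wall}). Consequently, if $\sigma=\sigma_0+\sigma_2\nu^2+\sigma_4\nu^4$, where the $\sigma_i$ are polynomials in the tangential derivatives, then
\begin{equation}\label{wall2}
(\nu-c)\sigma\psi=8c\,\sigma_4(V''\psi)\quad\text{on the wall.}
\end{equation}

\subsection{Five derivatives}

Let $p$ be a polynomial in $\partial_1,\dots,\partial_N$, and let $\hat P_j$ exchange $\partial_j$ and $\partial_{j+1}$. Decompose $p=p_e+\nu_jp_o$, with $p_e$ and $p_o$ invariant under $\hat P_j$, and define
\begin{equation}
\hat T_jp=\hat P_jp+c\,\frac{p-\hat P_jp}{\nu_j}=p_e+(2c-\nu_j)p_o .
\end{equation}
These operators satisfy $\hat T_j^2=1$, $\hat T_j\hat T_{j+1}\hat T_j=\hat T_{j+1}\hat T_j\hat T_{j+1}$, and $\hat T_j\hat T_l=\hat T_l\hat T_j$ for $|j-l|>1$~\cite{ls,lusztig}. They thus define a representation $w\mapsto\hat T_w$ of the permutation group. On the top-degree part of $p$, it acts by ordinary permutations. The same algebra underlies the solution of the untrapped problem~\cite{gutkin,eos}.

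For $\deg p\le4$, we define a function on all sectors of $\mathbb R^N$ by
\begin{equation}
U_p(w\mathbf z)=\left[(\hat T_{w^{-1}}p)\,\psi\right](\mathbf z),\qquad\mathbf z\in\Omega .
\end{equation}
Consider the face shared by $w\Omega$ and $w\hat P_j\Omega$, and write $\hat T_{w^{-1}}p=p_e+\nu p_o$. Pulled back to $\Omega$, the two branches of $U_p$ are $u_+=(p_e+\nu p_o)\psi$ and $u_-=[p_e+(2c-\nu)p_o]\psi$. On the face, Eq.~(\ref{wall2}) gives
\begin{equation}
u_+-u_-=2(\nu-c)p_o\psi=0,\qquad
\nu(u_++u_-)=2\nu(p_e+cp_o)\psi=2cU_p+16c\,\sigma_4V''\psi .
\end{equation}
Here $\sigma_4$ is the coefficient of $\nu^4$ in $p_e$. If the face lies in the hyperplane $z_i=z_l$, then $\sigma_4$ is the quartic part of $p$ evaluated at $\partial_i=-\partial_l=1/2$, with all other arguments zero. It is therefore one number $\sigma_{il}$ for the entire hyperplane.

It follows that $U_p$ is continuous and that
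\begin{equation}\label{unfold}
\Delta U_p=h_p+\sum_{i<l}\delta(z_i-z_l)\left[2cU_p+16c\,\sigma_{il}V''(z_i)\psi\right]
\end{equation}
away from the intersections of hyperplanes. In each sector, $h_p$ is the pullback of $(\hat T_{w^{-1}}p)(W\psi)$.

Now suppose $\psi\in C^{n,\gamma}(\overline\Omega)$ with $1\le n\le4$, and let $\deg p\le n$. Then $U_p\in C^{0,\gamma}(\mathbb R^N)$ and $h_p$ is bounded.

We first show that Eq.~(\ref{unfold}) holds on all of $\mathbb R^N$. Locally, the intersections of hyperplanes can be covered by $\mathcal O(\epsilon^{2-N})$ balls of radius $\epsilon$. Test the difference of the two sides against a partition of unity on this scale. In each ball we may subtract a constant from $U_p$ on the left side, so the ball contributes $\mathcal O(\epsilon^{N-2+\gamma})$. The total is $\mathcal O(\epsilon^\gamma)$ and tends to zero.

Each density in Eq.~(\ref{unfold}) is H\"older continuous on its whole hyperplane. By (i) and (ii), $U_p$ is $C^{1,\gamma}$ in each closed sector. Since $U_p=p\psi$ in $\Omega$, we obtain $\psi\in C^{n+1,\gamma}(\overline\Omega)$. Induction from $n=1$ gives
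\begin{equation}\label{C5}
\psi\in C^{5,\gamma}(\overline\Omega)\quad\text{for every }\gamma<1 .
\end{equation}

\section{Derivation of the three-body logarithm}\label{sB}

Consider a point where exactly three particles coincide and all other gaps are at least $\delta\le1$. Complete $\zeta$ of Eq.~(\ref{zeta}) to orthonormal coordinates $(\zeta,\mu)$. We work in a ball whose radius is a small fixed multiple of $\delta$. The symbol $K\ge1$ denotes a finite exponent, which we increase when necessary.

In this ball, the derivatives $\partial_\mu$ are combinations of the $X_j$ and are tangent to all hyperplanes. Applying $\partial_\mu^\beta$ to Eq.~(\ref{unfold}) and repeating the induction from Eq.~(\ref{cluster}) gives
\begin{equation}\label{tang}
\|\partial_\mu^\beta\psi\|_{C^{5,1/2}}\lesssim\delta^{-K},\qquad|\beta|\le7 .
\end{equation}
At fixed $\mu$, the function $\psi$ solves a planar problem in a wedge of angle $\pi/3$. Its Laplacian $(W-\Delta_\mu)\psi$ is $C^{4,1/2}$, and its inward normal derivatives $c\psi/\sqrt2$ are $C^{5,1/2}$. The corner expansion of such problems is classical~\cite{kondratiev,grisvard}. We derive the case needed here.

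\subsection{Form of the expansion}

Subtract the fifth-degree Taylor polynomial of $\psi$. The remaining Laplacian is a homogeneous quartic plus $\mathcal O(|\zeta|^{9/2})$. On each side, the remaining normal derivative is a multiple of $|\zeta|^5$ plus $\mathcal O(|\zeta|^{11/2})$. These leading data form a space of dimension $5+2=7$.

Homogeneous sextics also form a space of dimension seven, and the only ones with vanishing data are the multiples of $\re\zeta^6$. Sextics therefore produce a six-dimensional subspace of the data.

The function $L=\re(\zeta^6\ln\zeta)$ is harmonic, and its normal derivatives are multiples of $|\zeta|^5$. No sextic has the same data. Otherwise the difference would extend by reflection to a harmonic function in the plane, which contradicts its logarithm at the origin. We can thus remove the leading data by subtracting a sextic and a multiple $\Lambda L$.

Reflect what remains into the six wedges of the plane. Its Laplacian is a measure with mass $\mathcal O(\rho^{13/2})$ in $|\zeta|<\rho$. Integrate this measure against the kernel $(2\pi)^{-1}\ln|\zeta-\zeta'|$, from which the sixth-degree Taylor polynomial in $\zeta$ has been subtracted. Splitting the integral at $|\zeta'|=2|\zeta|$ shows that the result is $\mathcal O(|\zeta|^{13/2})$. It differs from the reflected function by a harmonic function. Hence
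\begin{equation}\label{edge}
\psi=\Pi_6+\Lambda L+\mathcal O(\delta^{-K}|\zeta|^{13/2}),
\end{equation}
where the coefficients of $\Pi_6$ are $\mathcal O(\delta^{-K})$. Schauder estimates on the annuli $\rho<|\zeta|<2\rho$ show that the sixth derivatives of the remainder tend to zero at the corner.

\subsection{Value of the coefficient}

Multiply Gaudin's operator~\cite{gaudin} for three particles by the symmetric cubic in the relative derivatives:
\begin{equation}
Q=(\nu_1+2\nu_2)(2\nu_1+\nu_2)(\nu_2-\nu_1)\,(\nu_1-c)(\nu_2-c)(\nu_1+\nu_2-c).
\end{equation}
The derivative $\tau=\nu_1+2\nu_2=2\partial_3-\partial_1-\partial_2$ is tangent to the wall $z_1=z_2$. In terms of it,
\begin{equation}
Q=\tfrac1{16}(\nu_1-c)\,\tau\,(\tau^2-9\nu_1^2)\left[(\tau-2c)^2-\nu_1^2\right].
\end{equation}
Equation~(\ref{wall2}) gives $Q\psi=(9c/2)\,\tau[V''(z_1)\psi]$ on this wall. At the corner, $\tau\psi=3c\psi$ and $\tau V''(z_1)=-V'''$.

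The operator $Q$ is odd under $\nu_1\leftrightarrow\nu_2$. On the wall $z_2=z_3$ it therefore gives $-(9c/2)\,\tau'[V''(z_2)\psi]$, with $\tau'=\partial_2+\partial_3-2\partial_1$. The two limits at the corner are
\begin{equation}\label{limits}
Q\psi\to\begin{cases}\ \ \tfrac{9c}{2}(3cV''-V''')\psi,&\arg\zeta=-\pi/6,\\[2pt]
-\tfrac{9c}{2}(3cV''+V''')\psi,&\arg\zeta=+\pi/6 .\end{cases}
\end{equation}
The first exceeds the second by $27c^2V''\psi$.

In Eq.~(\ref{edge}), only $\Lambda L$ can produce this difference. On holomorphic functions, $\nu_{1,2}$ act as $\sqrt2\,e^{\pm\iu\pi/3}d/d\zeta$, so the sixth-order part of $Q$ acts as $-24\sqrt3\,\iu\,(d/d\zeta)^6$. The lower-order parts of $Q$, applied to $L$, vanish at the corner. Thus $QL=17280\sqrt3\,\arg\zeta+o(1)$, and
\begin{equation}
-5760\sqrt3\,\pi\Lambda=27c^2V''\psi .
\end{equation}
This gives $\Lambda=\lambda V''\psi$ and proves Eq.~(\ref{fock}).

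\section{Detailed derivation of the momentum tail through order $k^{-9}$}\label{sC}

Since $G_0=\sum_mG^{[m]}$ and $G_1=\sum_mmG^{[m]}$, we can write
\begin{equation}\label{split}
G=G_0+(q-1)G_1+(q-1)^2G^{[2]}+\sum_{m\ge3}\left[q^m-1-m(q-1)\right]G^{[m]} .
\end{equation}
We expand each term through order $r^8$ and then pass to momentum space.

\subsection{The terms $G_0$ and $G_1$}

Let $I_M[p',p]$ be $f_M$ with its two wave functions replaced by $p'\psi$ and $p\psi$. Here $p'$ and $p$ are polynomials in the derivatives with respect to $\mathbf x'$ and $\mathbf x$, taken within each sector. We call $e=\deg p'+\deg p$ the \emph{order} of $I_M$. A \emph{cell} is a region in which the ordering of the $2M$ arguments is fixed.

In a cell, we can map each interval available to a spectator affinely onto a fixed interval. Equation~(\ref{C5}) then shows that $I_M$ is $C^{0,\gamma}$ on the closed cell if both degrees are at most five. It is $C^{5-e,\gamma}$ if $e\le5$. The same holds with smooth weights such as $V(x_i+R)$.

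Differentiating $I_M[p',p]$ with respect to $x_i$ gives $I_M[p',\partial_ip]$ and a boundary term in which a spectator sits at $x_i$. The boundary term contains the jump of $p\psi$ across a wall. For $\deg p\le4$, Eq.~(\ref{wall2}) shows that this jump is $\pm2\nu p_o\psi=\pm2cp_o\psi$. The boundary term is therefore an $I_{M+1}$ of order $e-1$, evaluated on the boundary of a cell. The same applies to $x_i'$.

Iterating, for $|\beta'|,|\beta|\le5$ and $n=|\beta'|+|\beta|$, we find
\begin{equation}\label{rule}
\partial_{\mathbf x'}^{\beta'}\partial_{\mathbf x}^\beta f_M=I_M[\partial^{\beta'},\partial^\beta]
+\sum_{e\le n-2}\left(\text{derivatives of order $n-2-e$ of terms $I_{M+1}$ of order $e$}\right).
\end{equation}
For $M=2$ and $n\le7$, the sum is $C^{7-n,\gamma}$. Every derivative of $f_2$ of total order at most seven is thus $C^{0,\gamma}$, provided that at most five derivatives act on each side.

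The remaining derivatives are controlled by the equation of motion. By sesquilinearity, we may take the two wave functions to be eigenfunctions with energies $E'$ and $E$. Let $\rho_M$ be $f_M$ before the integration over $R$. Subtract the two Schr\"odinger equations and integrate over the spectators. In an open cell, this gives the first-order BBGKY relation between $\rho_2$ and $\rho_3$,
\begin{equation}\label{bbgky}
(\Delta_{\mathbf x}-\Delta_{\mathbf x'})\rho_2=\Big[E'-E+\sum_{i=1}^2\big(V(x_i)-V(x_i')\big)\Big]\rho_2
+2c\sum_{i=1}^2\left[\rho_3(\mathbf x',x_i;\mathbf x,x_i)-\rho_3(\mathbf x',x_i';\mathbf x,x_i')\right].
\end{equation}
After the integration over $R$, the right side is a $C^{5,\gamma}$ function $\mathcal R$.

Write $\Sigma=\partial_{x_1}+\partial_{x_2}$ and $\nu=\partial_{x_2}-\partial_{x_1}$, and similarly for the primed variables. Translation invariance of $f_2$ and Eq.~(\ref{bbgky}) give
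\begin{equation}
(\Sigma+\Sigma')f_2=0,\qquad(\nu^2-\nu'^2)f_2=2\mathcal R .
\end{equation}
In a derivative of order six or seven, we can therefore move factors $\Sigma$ or $\nu^2$ from one side to the other until each side has order at most five. The cost is a derivative of $\mathcal R$ of order at most five. These identities hold for distributions in the open cell, which is convex. Hence $f_2\in C^{7,\gamma}$ on each closed cell.

Solving Eq.~(\ref{rule}) for $I_2$ now shows that a term $I_2$ of order $e\le6$, with both degrees at most five, is $C^{7-e,\gamma}$. Next, use Eq.~(\ref{rule}) with $M=1$ and $\beta'=\beta=4$. Since $f_1$ depends only on $x-x'$, this gives $f_1\in C^{8,\gamma}$ on each closed cell. Finally,
\begin{equation}
G_0(r)=f_1(0;r),\qquad G_1(r)=r\int_0^1dt\,f_2(0,rt;rt,r).
\end{equation}
Each of these is a polynomial plus $\mathcal O(r^{8+\gamma})$.

\subsection{The terms with $m\ge2$}

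The $m$ enclosed particles divide $(R,R+r)$ into intervals of lengths $u_0,\dots,u_m$. Measure the spectators on the left from $R$, and those on the right from $R+r$. The variable $R$ and these relative positions, together denoted by $\mu$, range over fixed domains. Thus
\begin{equation}\label{simplex}
G^{[m]}(r)=\int_{u_i\ge0}d\mathbf u\;\delta\Big(r-\sum_iu_i\Big)\,h_m(\mathbf u),
\end{equation}
where $h_m$ is a sum of integrals over $\mu$ of $\psi^*\psi$. In each term, both factors stay in fixed sectors and their arguments are affine in $\mathbf u$. By Eq.~(\ref{C5}), $h_m\in C^{5,\gamma}$. For $m\ge3$, $G^{[m]}$ is therefore a polynomial plus $\mathcal O(r^{8+\gamma})$.

For $m=2$, put $\mathbf u=r\hat{\mathbf u}$. At fixed $\mu$, integrate $\psi^*\psi$ over the unit simplex of $\hat{\mathbf u}$ and subtract the fifth-degree Taylor polynomial in $r$. Call the result $\mathcal E(r,\mu)$. Equation~(\ref{C5}) gives, uniformly in $\mu$,
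\begin{equation}\label{E1}
|\mathcal E|\lesssim r^{6-\epsilon}\quad\text{for every }\epsilon>0 .
\end{equation}

At $r=0$, three particles coincide at $R$. Let $\delta(\mu)$ be the minimum of $1$ and all the other gaps. For $r>0$, the relative coordinate of this triple is
\begin{equation}
\zeta(u_0,u_1)=\frac{u_0+u_1}{\sqrt2}+\iu\,\frac{u_0-u_1}{\sqrt6}
\end{equation}
in $\psi^*$, and $\zeta(u_1,u_2)$ in $\psi$. The other coordinates are displaced by $\mathcal O(r)$.

Expand first in this displacement. The terms containing at least one power of it need only Eq.~(\ref{tang}), and the leading term is given by Eq.~(\ref{edge}). The coefficient of the logarithm involves
\begin{equation}
\int_{u_0+u_1\le1}du_0\,du_1\re\zeta^6=\frac1{128}\int_{-1}^1dt\,\re\left(1+\frac{\iu t}{\sqrt3}\right)^6=-\frac1{189},
\end{equation}
once for each of the two factors. We obtain
\begin{equation}\label{E2}
\mathcal E=b(\mu)r^6-\frac{2\lambda}{189}V''(R)\,|\psi|^2_{r=0}\;r^6\ln r+\mathcal O(\delta^{-K}r^{13/2}).
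\end{equation}
This is derived for $r$ below a fixed multiple of $\delta$. After increasing $K$, it holds for all $r\le1$ by Eq.~(\ref{E1}) and the bound $|b|\lesssim\delta^{-K}$.

It remains to justify the integration over $\mu$, including the regions where further particles come close. Comparing Eqs.~(\ref{E1}) and (\ref{E2}) at $r=\delta^{2K}$ improves the bound on $b$ to $|b|\lesssim\delta^{-2K\epsilon}$. The remainder in Eq.~(\ref{E2}) is then bounded both by $\delta^{-K}r^{13/2}$ and by $\delta^{-2K\epsilon}r^{6-\epsilon}$.

Choose $\epsilon=1/(16K)$, and take the geometric mean of the two bounds with weight $1/(4K)$ on the first. The remainder is $\mathcal O(\delta^{-3/8}r^{6+1/(16K)})$. Both $b$ and $\delta^{-3/8}$ are integrable over the gaps, so Eq.~(\ref{E2}) may be integrated term by term. The sum over spectator orderings turns $V''|\psi|^2$ into $\C_3^V$.

Collecting the terms of Eq.~(\ref{split}), we find for some $\eta_0>0$
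\begin{equation}\label{Gexp}
G(r)=\sum_{p=0}^8\Gamma_pr^p+(q-1)^2B\,r^8\ln r+\mathcal O(r^{8+\eta_0}),\qquad
B=-\frac{2\lambda\,\C_3^V}{189}=\frac{2c^2\C_3^V}{\sqrt3\,\pi\,8!}.
\end{equation}

\subsection{Fourier transform}

A pointwise expansion of $G$ does not by itself determine the tail, so we also bound derivatives. In Eq.~(\ref{simplex}), insert a smooth scale-invariant partition of unity $\sum_i\chi_i(\mathbf u)=1$, with $u_i\ge r/(2m+2)$ on the support of $\chi_i$.

In the $i$th term, $d/dr$ acts as $\partial/\partial u_i$ without boundary terms. On either wave function, this is a cluster derivative across a gap of at least $u_i$, a total translation, or zero. Equation~(\ref{cluster}) therefore gives $|G^{(n)}(r)|\lesssim r^{-n}$ for $r\le1$ and all $n$. It also gives rapid decay of all derivatives for $r\ge1$.

Let $Y(r)$ be the remainder in Eq.~(\ref{Gexp}). On the interval $[r,2r]$, the Landau-Kolmogorov inequality reads
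\begin{equation}
r^n\|Y^{(n)}\|_\infty\lesssim\|Y\|_\infty+\|Y\|_\infty^{1-n/M}\left(r^M\|Y^{(M)}\|_\infty\right)^{n/M}.
\end{equation}
Taking $M$ large gives $|Y^{(n)}|\lesssim r^{8+\eta-n}$ for $n\le10$ and some $0<\eta<1$.

Now multiply Eq.~(\ref{Gexp}) by a smooth cutoff that equals one near $r=0$. The part of $G$ removed by the cutoff has a rapidly decaying transform. For the term $Y$, integrate by parts nine times, split the integral at $r=1/|k|$, and integrate the outer part once more. The result is $\mathcal O(|k|^{-9-\eta})$.

Up to rapidly decaying terms, $r^p$ transforms into $p!\,(\iu k)^{-p-1}$, and $r^8\ln r$ transforms into
\begin{equation}
\frac{8!}{(\iu k)^9}\left[\text{const}-\ln|k|-\frac{\iu\pi}2\sign k\right],
\end{equation}
with a real constant. The term $\Gamma_0=N$ drops out of the real part in Eq.~(\ref{nk}). Using $(q-1)^2=-4s^2e^{\iu\theta}$ and $c^2=4/a^2$, we arrive at Eq.~(\ref{main}).

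\section{Derivation of the coefficients through order $k^{-4}$}\label{sD}

By Appendix~\ref{sC}, $A_2=-2\re G'$, $A_3=-2\im G''$, and $A_4=2\re G'''$, all at $r=0^+$. In Eq.~(\ref{lenard}), only the terms with $m\le3$ contribute.

\emph{The term $G_0$.} Let $\tau_r$ translate the first coordinate by $r$. The number $G_0'(0)$ is imaginary, and $G_0''(r)=-N\langle\partial_1\psi,\tau_r\partial_1\psi\rangle$ is real at $r=0$. The function $\partial_1\psi$ jumps by $c\psi$ at each of the other particles. Hence
\begin{equation}
2\re\left[G_0''(r)-G_0''(0)\right]=N\|(\tau_r-1)\partial_1\psi\|^2=c^2\C_2\,r+o(r).
\end{equation}
Thus $G_0$ contributes nothing to $A_2$ and $A_3$, and it contributes $4\C_2/a^2$ to $A_4$.

\emph{The term $G_1$.} Let $\varphi_t(Z,\mathbf y)=\sqrt{N(N-1)}\,\psi(Z-t/2,Z+t/2,\mathbf y)$, and let $\tau_u$ now translate $Z$ by $u$. Then
\begin{equation}
G_1(r)=\int_0^rdt'\,\langle\varphi_{t'},\tau_{r/2}\,\varphi_t\rangle,\qquad t=r-t' .
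\end{equation}
The contact condition gives $\varphi_t=(1-t/a)\phi_2+o(t)$ in $L^2$.

Since $\phi_2$ has one square-integrable derivative, $\langle\phi_2,(\tau_u-1)\phi_2\rangle=\iu u\J_2-u^2\T_2/2+o(u^2)$. In the cross terms with $\varphi_t-\phi_2$ or $\varphi_{t'}-\phi_2$, we let the translation act on $\phi_2$. The term containing both differences is $o(r^2)$. For $u=r/2$ this gives
\begin{equation}
\langle\varphi_{t'},\tau_u\varphi_t\rangle=\langle\varphi_{t'},\varphi_t\rangle+\iu u\J_2\left(1-\frac ra\right)-\frac{u^2}2\T_2+o(r^2).
\end{equation}

The imaginary part of $\langle\varphi_{t'},\varphi_t\rangle$ is odd under $t\leftrightarrow t'$ and integrates to zero. Because $\|\varphi_t\|^2=g(t)$, its real part is
\begin{equation}
\frac12\left[g(t)+g(t')-\frac{(t-t')^2}{a^2}\C_2\right]+o(r^2),\qquad
g(t)=\C_2\left(1-\frac{2t}a\right)+\frac{t^2}{2}\D_2+o(t^2).
\end{equation}
Integrating over $t'$,
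\begin{equation}\label{G1}
G_1=\C_2r+\left(-\frac{\C_2}a+\frac{\iu\J_2}2\right)r^2+\left(\D_2-\frac{\C_2}{a^2}-\frac{3\iu\J_2}a-\frac34\T_2\right)\frac{r^3}6+o(r^3).
\end{equation}

\emph{The terms $G_2$ and $G_3$.} For a triple of total length $d$, the two contact conditions fix the first-order dependence on the relative coordinates to be $1-2d/a$. In $G_2$, each of the two triples has mean length $2r/3$, and their centers differ by $r/3$. Therefore
\begin{equation}\label{G2}
G_2=\frac{\C_3}2r^2+\left(-\frac{8\C_3}a+\iu\J_3\right)\frac{r^3}6+o(r^3),\qquad G_3=\frac{\C_4}6r^3+o(r^3).
\end{equation}

Inserting Eqs.~(\ref{G1}) and (\ref{G2}) into Eq.~(\ref{lenard}), with $q-1=2\iu s\,e^{\iu\theta/2}$, yields Eqs.~(\ref{A2})--(\ref{A4}).

\section{Two independent checks}\label{sE}

\subsection{$N$ bound anyons in free space}

Appendix~\ref{sD} uses only the regularity of $\psi$ and the contact condition. It therefore also applies to free-space bound states, with the center-of-mass integral divided out.

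For $a>0$, McGuire's state~\cite{mcguire} is $\psi\propto\exp[-\sum_j\kappa_j(z_{j+1}-z_j)]$, with $\kappa_j=j(N-j)/a$. Its gaps are independent and exponentially distributed with rates $2\kappa_j$. Summing over the number $l$ of spectators on the left gives
\begin{equation}
h_m(\mathbf u)=\sum_{l=0}^{N-1-m}\ \prod_{j=l+1}^{l+m}(2\kappa_j)\ \exp\Big[-\sum_{i=0}^m(\kappa_{l+i}+\kappa_{l+i+1})u_i\Big].
\end{equation}
Equations~(\ref{nk}) and (\ref{simplex}) then give the full distribution,
\begin{equation}\label{mcg}
n(k)=2\re\sum_{l=0}^{N-1}\ \sum_{m=0}^{N-1-l}q^m\,\frac{\prod_{j=l+1}^{l+m}2\kappa_j}{\prod_{j=l}^{l+m}(\iu k+\kappa_j+\kappa_{j+1})} .
\end{equation}
For $N=2$ and $3$, this equals the distributions computed in Ref.~\cite{hbb}. It is a rational function of $k$, consistent with $\C_3^V=0$.

The currents vanish in this state. For $a=1$, the other contacts and the $k^{-4}$ coefficient of Eq.~(\ref{mcg}) are as follows:
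\begin{center}
\begin{tabular}{c|ccccc|l}
$N$&$\C_2$&$\C_3$&$\C_4$&$\T_2$&$\D_2$&\ $k^{-4}$ coefficient of Eq.~(\ref{mcg})\\ \hline
2&2&0&0&0&8&\ $-4+12\cos\theta$\\
3&8&16&0&32&0&\ $-160+448\cos\theta-256\cos2\theta$\\
4&20&96&288&192&$-112$&\ $-1480+4248\cos\theta-3264\cos2\theta+576\cos3\theta$
\end{tabular}
\end{center}
In each row, Eq.~(\ref{A4}) reproduces the last column.

The current terms can be checked with a boost, $\psi\to e^{\iu p\sum_jz_j}\psi$. It sends $\J_M\to\J_M+Mp\,\C_M$ and $\T_2\to\T_2+4p\J_2+4p^2\C_2$, and it leaves $\D_2$ unchanged. Equations~(\ref{A3}) and (\ref{A4}) then give $A_3\to A_3+2pA_2$ and $A_4\to A_4+3pA_3+3p^2A_2$, as required by $n(k)\to n(k-p)$.

\subsection{Three particles in a harmonic trap}

The constant $\lambda$ can be checked by a local series solution that does not use $Q$. With $\zeta=x+\iu y=\rho e^{\iu\vartheta}$, the relative potential is $V''\rho^2/2$. The coefficient $\lambda$ does not depend on the energy, so we choose the relative energy $-2c^2$.

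For $V''=0$, a solution is then $e^{bx}$ with $b=\sqrt2\,c$. To first order in $V''$, write $\psi=e^{bx}(1+V''u/2)$. The function $u$ satisfies $\Delta u+2b\,\partial_xu=\rho^2$, with Neumann conditions at $\vartheta=\pm\pi/6$. Solving degree by degree,
\begin{equation}
u=\frac{\rho^4}{16}+b\rho^5\left(\frac{\cos5\vartheta}{240}-\frac{\cos\vartheta}{48}\right)+b^2u_6+\dots,\qquad
\Delta u_6=\frac{\rho^4}{24}\left(3+2\cos2\vartheta-\cos4\vartheta\right).
\end{equation}

On $|\vartheta|\le\pi/6$, the source has the component $-3\sqrt3\,\rho^4/(160\pi)$ along the resonant Neumann mode $\cos6\vartheta$. Since $\Delta(\rho^6\ln\rho\cos6\vartheta)=12\rho^4\cos6\vartheta$, the function $u_6$ contains $-\sqrt3\,\rho^6\ln\rho\cos6\vartheta/(640\pi)$. Multiplying by $b^2V''/2=c^2V''$ reproduces the logarithm in Eq.~(\ref{fock}).

\end{document}
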